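# A short proof that dependent Dialectica fibrations are the Gödel fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trotta, Weinberger and de Paiva characterised dependent Dialectica fibrations as Gödel fibrations. We give a short proof in full generality, reading quantifier-freeness as a unique lifting property in the total category. The comparison functor is then defined by one equation. It is fully faithful because the same equation can be solved uniquely for its other unknown.

## 1. Introduction

Fix a category $\mathcal B$ with a class of *display maps*. The class contains the isomorphisms and is closed under composition. Pullbacks of display maps along arbitrary maps exist and are display maps. These are the standing assumptions of [TWP, §5.2]. All fibrations are over $\mathcal B$, and all products and coproducts are taken along display maps.

Write $\Sigma$ and $\Pi$ for the coproduct and product completions, so that $\Sigma\Pi C$ is the Dialectica fibration of $C$. Write $QE$ and $RE$ for the full subfibrations of $\exists$-free and $\forall$-free objects of $E$. All definitions are recalled in §2.

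**Theorem** ([TWP, Theorem 5.11]). *Suppose that $\mathcal B$ has dependent products, and let $E$ be a fibration with products and coproducts. Then $E\simeq\Sigma\Pi C$ for some fibration $C$ if and only if $E$ is a Gödel fibration. In that case one may take $C=RQE$.*

The proof also shows that $C$ is unique up to equivalence. Here $\simeq$ is fibred equivalence, and $\forall$-freeness is computed inside $QE$, as in the introduction and Proposition 5.3 of [TWP]. Section 4 shows that both readings are forced.

### Previous work

The prototype is the recognition of free coproduct completions of categories by their indecomposable objects [CV, Lemma 42]. Posetal indexed versions are due to Frey [F1; F2, Proposition 4.3] and to Maietti and Trotta [MT]. Hofstra [H] decomposed the Dialectica construction as $\Sigma\Pi$. Trotta, Spadetto and de Paiva [TSP] proved the theorem for split fibrations, with product projections as display maps. I keep their plan of characterising $\Sigma$ and then dualising.

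The only proof of the general theorem that I know is the one in [TWP]. It works fibre by fibre:

1. It computes the unit of the coproduct adjunction in a completion (Proposition 5.5).
2. It reindexes this unit along sections to identify the $\exists$-free objects (Propositions 5.6 and 5.8).
3. It derives a three-factor decomposition of vertical arrows (Proposition 5.7).
4. It obtains a comparison functor from the universal property of the 2-monad $\Sigma$ (Theorem 3.1), and proves it fully faithful by following that decomposition through it (Theorem 5.9).

### What is new

The contribution is a proof that needs no computation of units, no three-factor decomposition and no universal property of $\Sigma$. It consists of four short lemmas and assumes only elementary facts about fibrations. Lemmas 1–3 replace all four steps above.

Lemma 4 proves that the $\exists$-free objects of a Dialectica fibration are closed under products. The theorem requires this, but [TWP] does not verify it separately. Our argument uses neither Skolemisation nor a distributive law.

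The idea of lifting through cocartesian arrows is Frey's. He uses it for indecomposable objects in fibred presheaf constructions [F1, §3.1] and records it for indexed preorders [F2, Remark 4.2]. Lemma 1 shows that its unique-lifting form is exactly the splitting condition of [TWP].

## 2. Definitions

We name a fibration by its total category and write $|{-}|$ for its projection to $\mathcal B$. Fibrations need not be split. As in [TWP], we use choice to select liftings.

A fibred equivalence is an equivalence over $\mathcal B$ with vertical unit and counit. It preserves cartesian arrows and all the notions below. A functor over $\mathcal B$ is such an equivalence if it is fully faithful and reaches every object up to vertical isomorphism.

### Base change

Let $\phi:b\to y$ lie over a display map $v:Y\to J$, and let $f:I\to J$. Form the pullback, with projections $v':Y'\to I$ and $f':Y'\to Y$. The *base change* $f^*\phi$ is the unique arrow over $v'$ making the following square commute, where the horizontal arrows are cartesian:

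$$
\begin{array}{ccc}
f'^*b&\longrightarrow&b\\
{\scriptstyle f^*\phi}\big\downarrow\quad&&\ \big\downarrow{\scriptstyle\phi}\\
f^*y&\longrightarrow&y .
\end{array}\tag{1}
$$

This square is a pullback in the total category. Indeed, a cone with vertex $z$ determines a map $|z|\to Y'$. Over this map, the leg $z\to b$ factors uniquely through the top arrow. The other triangle commutes because the bottom arrow is cartesian.

### Products and coproducts

A fibration *has coproducts* if reindexing along each display map $v$ has a left adjoint $\coprod_v$, satisfying the Beck–Chevalley condition for all pullbacks of $v$. It *has products* if the same holds with right adjoints $\prod_v$.

Call a cocartesian arrow over a display map a *coprojection*. We use the standard reformulation of coproducts (see [S, §6]). A fibration has coproducts exactly when:

- each object $b$ has a coprojection over each display map with domain $|b|$; and
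- base changes of coprojections are coprojections.

Up to vertical isomorphism of its codomain, the coprojection is the unit followed by the cartesian arrow:

$$c:\ b\xrightarrow{\ \eta_b\ }v^*\textstyle\coprod_v b\longrightarrow\coprod_v b .$$

The Beck–Chevalley map $\coprod_{v'}f'^*b\to f^*\coprod_v b$ is the vertical arrow induced by $f^*c$. It is therefore invertible exactly when $f^*c$ is cocartesian.

The *fibrewise opposite* $E^\circ$ has the same objects as $E$. Its arrows $a\to b$ over $f$ are the vertical arrows $f^*b\to a$ of $E$ [J, §1.10]. This operation reverses each fibre, exchanges products with coproducts, and satisfies $E^{\circ\circ}\cong E$.

### Gödel fibrations

The following definitions are those of [TWP], with "$\coprod$-quantifier-free" shortened to "$\exists$-free", and dually.

Let $E$ have coproducts. An object $a$ is *splitting* if, for every display map $v$ and every vertical arrow $h:a\to\coprod_v b$, there is a unique pair $(s,\bar h)$ such that $s$ is a section of $v$, the arrow $\bar h$ is vertical, and $h$ is the composite

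$$a\xrightarrow{\ \bar h\ }s^*b\xrightarrow{\ s^*\eta_b\ }s^*v^*\textstyle\coprod_v b\cong\coprod_v b. \tag{2}$$

An object is *$\exists$-free* if all its reindexings are splitting. These objects form a full subfibration $QE$. We say that $E$ has *enough* of them if every object is vertically isomorphic to some $\coprod_u a$ with $a\in QE$.

For a fibration $D$ with products, the *$\forall$-free* objects are the $\exists$-free objects of $D^\circ$. They form $RD$, and "enough" is defined dually.

The base *has dependent products* if pullback along each display map $I\to J$ has a right adjoint, as a functor between the full subcategories of $\mathcal B/J$ and $\mathcal B/I$ on display maps. Over such a base, a fibration $E$ with products and coproducts is a *Gödel fibration* if:

- **(G1)** $E$ has enough $\exists$-free objects;
- **(G2)** $QE$ is closed under the products of $E$;
- **(G3)** $QE$, with these products, has enough $\forall$-free objects.

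### The completions

For a fibration $D$, an object of $\Sigma D$ over $I$ is a pair $(u,a)$ with $a\in D$ and $u:|a|\to I$ a display map. An arrow $(u,a)\to(v,b)$ over $f$ is a pair

$$(f,\phi),\qquad \phi:a\to b\ \text{ in }D,\qquad fu=v|\phi| .$$

Composition is componentwise. Such an arrow is cartesian if $\phi$ is cartesian and the square $fu=v|\phi|$ is a pullback: factor first through the pullback and then through $\phi$. So $\Sigma D$ is a fibration, with $f^*(v,b)=(v',f'^*b)$.

For a display map $w$, the arrow

$$(w,1):(u,a)\longrightarrow(wu,a) \tag{3}$$

is cocartesian, since an arrow $(gw,\phi)$ factors uniquely over $g$ as $(g,\phi)\circ(w,1)$. By pasting of pullbacks, a base change of (3) again has the form (3). Hence $\Sigma D$ has coproducts, with coprojections (3).

Put $\langle a\rangle=(1_{|a|},a)$. In an arrow $(f,\phi):\langle a\rangle\to(v,b)$, the component $f=v|\phi|$ is forced, so

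$$\Sigma D\big(\langle a\rangle,(v,b)\big)\cong D(a,b). \tag{4}$$

Thus $\langle-\rangle:D\to\Sigma D$ is a fully faithful functor. It also preserves cartesian arrows.

The product completion is $\Pi C=(\Sigma(C^\circ))^\circ$. Unwinding this, an arrow $(u,a)\to(v,b)$ over $f$ consists of a map $t:Y'\to|a|$ with $ut=v'$ and a vertical arrow $t^*a\to f'^*b$ of $C$. This is the description in [TWP, §3.2].

The construction $\Sigma$ acts componentwise on functors over $\mathcal B$ and on vertical transformations. Hence it preserves fibred equivalences, and so does $\Pi$.

## 3. The proof

A *lift* of $h:a\to y$ through $c:b\to y$ is any arrow $\phi:a\to b$ of the total category with $c\phi=h$.

**Lemma 1.** *In a fibration with coproducts, $a$ is splitting if and only if every arrow $h:a\to y$ has a unique lift through every coprojection $c:b\to y$.*

*Proof.* We may take $y=\coprod_v b$. Suppose first that $h$ is vertical. Any lift then lies over a section of $v$. Arrows $\phi:a\to b$ over sections of $v$ correspond bijectively to pairs $(s,\bar h:a\to s^*b)$ with $\bar h$ vertical, and $c\phi$ is the composite (2). So "splitting" says exactly that vertical arrows out of $a$ lift uniquely.

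Now let $a$ be splitting and let $h$ lie over an arbitrary $f$. Factor $h$ as a vertical arrow $h_0:a\to f^*y$ followed by the cartesian arrow. Since (1) is a pullback, lifts of $h$ through $c$ correspond bijectively to lifts of $h_0$ through the coprojection $f^*c$. There is exactly one of these. ∎

**Lemma 2.** *If $E$ has coproducts and enough $\exists$-free objects, then $\Sigma QE\simeq E$.*

*Proof.* For each object $(u,a)$ of $\Sigma QE$, choose a coprojection $c_{u,a}:a\to K(u,a)$ over $u$ in $E$. For arrows $\phi:a\to b$ and $\psi:K(u,a)\to K(v,b)$, consider the equation

$$\psi\circ c_{u,a}=c_{v,b}\circ\phi. \tag{5}$$

Given an arrow $(f,\phi):(u,a)\to(v,b)$, there is a unique solution $\psi$ over $f$, because $c_{u,a}$ is cocartesian. Solutions paste, so $K(f,\phi)=\psi$ defines a functor over $\mathcal B$.

Given $\psi$, there is a unique solution $\phi$, by Lemma 1. Projecting (5) to $\mathcal B$ gives $|\psi|u=v|\phi|$. So $(|\psi|,\phi)$ is the unique preimage of $\psi$, and $K$ is fully faithful.

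By hypothesis, $K$ reaches every object up to vertical isomorphism. ∎

**Lemma 3.** *For every fibration $D$, the completion $\Sigma D$ has enough $\exists$-free objects, and $\langle-\rangle$ is an equivalence $D\simeq Q\Sigma D$.*

*Proof.* Under (4), composition with a coprojection (3) is an identity map. So $\langle a\rangle$ is splitting by Lemma 1. It is $\exists$-free because $f^*\langle a\rangle\cong\langle f^*a\rangle$. Every object $x=(u,a)$ receives the coprojection $c=(u,1):\langle a\rangle\to x$, so there are enough $\exists$-free objects.

If $x$ is itself $\exists$-free, lift $1_x$ to obtain $\sigma:x\to\langle a\rangle$ with $c\sigma=1$. Both $\sigma c$ and $1_{\langle a\rangle}$ lift $c$ through $c$, so $\sigma c=1$. Thus $\sigma$ is invertible, hence cartesian, and $x$ is vertically isomorphic to $\langle|\sigma|^*a\rangle$. Full faithfulness is (4). ∎

**Lemma 4.** *Let $D$ have products, let $u:I\to J$ be a display map, and let $b\in D$ lie over $I$. Then $\langle\prod_u b\rangle$ is a product of $\langle b\rangle$ along $u$ in $\Sigma D$.*

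*Proof.* Put $P=\prod_u b$, with counit $\varepsilon:u^*P\to b$. We show that $\langle\varepsilon\rangle:u^*\langle P\rangle\to\langle b\rangle$ is universal.

Let $x=(f,a)$ lie over $J$. Write $f'$ and $u'$ for the projections from $I\times_J|a|$ to $I$ and $|a|$, so that $u^*x=(f',u'^*a)$.

A vertical arrow $\theta:x\to\langle P\rangle$ is an arrow $a\to P$ over $f$, that is, a vertical arrow $\theta_0:a\to f^*P$. Likewise, a vertical arrow $u^*x\to\langle b\rangle$ is a vertical arrow $u'^*a\to f'^*b$. In these terms, $\langle\varepsilon\rangle\circ u^*\theta$ is

$$u'^*a\xrightarrow{\ u'^*\theta_0\ }u'^*f^*P\cong f'^*u^*P\xrightarrow{\ f'^*\varepsilon\ }f'^*b .$$

Its transpose under $u'^*\dashv\prod_{u'}$ is $\theta_0$ followed by the Beck–Chevalley isomorphism $f^*P\to\prod_{u'}f'^*b$. Hence $\theta\mapsto\langle\varepsilon\rangle\circ u^*\theta$ is a bijection. ∎

**Proof of the theorem.** Suppose that $E$ is a Gödel fibration. By (G1), Lemma 2 applies to $E$. By (G2) and (G3), it also applies to $(QE)^\circ$, which gives $QE\simeq\Pi RQE$. Therefore

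$$E\simeq\Sigma QE\simeq\Sigma\Pi RQE .$$

Conversely, suppose that $E\simeq\Sigma\Pi C$. The conditions are invariant under equivalence, so we may assume $E=\Sigma D$ with $D=\Pi C$. Since $D^\circ\cong\Sigma(C^\circ)$ has coproducts, $D$ has products. Lemma 3 applied to $C^\circ$ shows that $D$ has enough $\forall$-free objects and that $RD\simeq C$.

Lemma 3 applied to $D$ gives (G1) and the equivalence $\langle-\rangle:D\simeq QE$. Lemma 4 then gives (G2). Finally, the equivalence $D\simeq QE$ gives (G3) and shows that $C\simeq RD\simeq RQE$. ∎

## 4. Remarks on the statement

These remarks are not needed for the proof.

**The hypotheses.** Dependent products in $\mathcal B$ were never used. They appear only because they are a clause in the definition of a Gödel fibration. Lemmas 2 and 3 and their duals also give a criterion that does not assume products in $E$. A fibration $E$ with coproducts is equivalent to some $\Sigma\Pi C$ if and only if it has enough $\exists$-free objects and $QE$, as a fibration in its own right, has products and enough $\forall$-free objects.

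**Equivalence cannot be replaced by isomorphism.** Both words occur in [TWP, §5.2]. Let $\mathcal B$ be the group of order two, viewed as a one-object category in which both arrows are display maps. The identity fibration is a Gödel fibration with one object. But $\Sigma\Pi C$ has four objects for each object of $C$.

**The fibration $RQE$ cannot be replaced by $RE$.** Read in isolation, the last sentence of [TWP, Theorem 5.11] might suggest this replacement. Take $\mathcal B=\mathbf{Set}$, with all maps display maps, and let $C$ be the identity fibration. Then $E=\Sigma\Pi C$ is equivalent to the family fibration of $\mathrm{Fam}(\mathbf{Set}^{\mathrm{op}})$, the category of polynomial functors. This category has all small products and coproducts, so $E$ is a Gödel fibration by the theorem.

The initial polynomial functor satisfies $0\times0\cong0$. For any $a$, the unique arrow $0\times0\to a$ therefore factors through both projections. This violates uniqueness of the section in the dual of (2). So $RE$ has no object over a singleton, and $RE\not\simeq C$. By uniqueness of $C$, we have $E\not\simeq\Sigma\Pi RE$.
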